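\documentclass[a4paper,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bdy}{\partial}
\newcommand{\px}{{p(\cdot)}}
\newcommand{\W}{W^{1,p(\cdot)}}
\newcommand{\Cp}{C_{p(\cdot)}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dvg}{div}

\begin{document}

\title{The Kellogg property and the trichotomy for $\px$-harmonic functions
by comparison with cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
We give a short proof that the irregular boundary points for $\px$-harmonic
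functions form a set of zero capacity, for every bounded open set and every
log-H\"older continuous exponent bounded away from $1$ and $\infty$.
Truncating the solution by cones yields a mean value inequality which is valid
across the boundary, and the ball averages in this inequality serve as test
functions for the capacity. Neither supersolutions, quasicontinuity nor iteration
are needed. We also obtain the trichotomy between regular, semiregular and strongly
irregular points, without a removability theorem for bounded solutions.}

\bigskip
\noindent{\small \emph{Key words and phrases}:
capacity, Kellogg property, mean value inequality, $\px$-harmonic,
regular boundary point, semiregular point, strongly irregular point,
trichotomy, variable exponent.}

\section{Introduction}

Let $\Om\subset\R^n$ be a nonempty bounded open set. The Dirichlet problem for the
equation $\dvg(p(x)|\nabla u|^{p(x)-2}\nabla u)=0$ in $\Om$ is solved by minimizing
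the energy
\[
   I(u)=\int_\Om |\nabla u|^{p(x)}\,dx.
\]
Throughout, the exponent is only assumed to satisfy
\begin{equation}\label{eq-p}
  1<p^-\le p(x)\le p^+<\infty
  \quad\text{and}\quad
  |p(x)-p(y)|\le \frac{L}{\log(e+1/|x-y|)}
\end{equation}
for some constants $p^-$, $p^+$, $L$ and all distinct $x,y\in\R^n$.

Every $f\in C(\bdy\Om)$ gives rise to a solution $Hf$, see
Section~\ref{sect-prelim}, but $Hf$ need not take its boundary values as limits.
One calls $x_0\in\bdy\Om$ \emph{regular} if $Hf(y)\to f(x_0)$, as
$\Om\ni y\to x_0$, for every $f\in C(\bdy\Om)$, and \emph{irregular} otherwise.
Our main purpose is to give a direct proof of the following theorem.

\begin{thm}\label{thm-kellogg}
\textup{(The Kellogg property)}
The irregular points in $\bdy\Om$ form a set of $\px$-capacity zero.
\end{thm}

For constant $p$, this goes back to Kellogg and Evans when $p=2$, and to
Hedberg~\cite{Hed} and Hedberg--Wolff~\cite{HW} in the nonlinear case.
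For variable exponents it is due to Latvala--Lukkari--Toivanen~\cite{LLT}, whose
argument rests on balayage and on the Wiener criterion of
Alkhutov--Krasheninnikova~\cite{AK}.

Adamowicz--Bj\"orn--Bj\"orn~\cite[Theorem~1.1]{ABB} avoided the Wiener criterion.
Following Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS}, they paste solutions with
constants to produce supersolutions, and then use that a quasicontinuous
supersolution equals its lower semicontinuous regularization outside a set of
capacity zero. This last fact carries most of the difficulty. It is assembled from
the semicontinuity of supersolutions (Harjulehto--Kinnunen--Lukkari~\cite{HKL}),
their superharmonicity
(Harjulehto--H\"ast\"o--Koskenoja--Lukkari--Marola~\cite{HHKLM}),
the quasicontinuity of superharmonic functions (Harjulehto--Latvala~\cite{HL})
and the uniqueness of quasicontinuous representatives.
Harjulehto--Juusti~\cite{HJ} extended the scheme to generalized Orlicz growth,
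obtaining the quasicontinuity from maximal function estimates and Lebesgue points.

We use none of these results. If $f$ is Lipschitz and $w=Hf-f$ is extended by zero,
we show that
\[
   |w(x)|^{n+1}\le \frac{C}{r^n}\int_{B(x,r)}|w|\,dy
   \quad\text{for all } x\in\Om \text{ and } 0<r\le1.
\]
To see this, we cut off the part of $w$ above a cone and compare energies. The cone
localizes the problem by itself, so there are no cutoff functions, no Caccioppoli
inequality and no iteration. The only tool is the Sobolev inequality in
$W^{1,1}(\R^n)$. At a boundary point where $w$ does not tend to zero, the averages
of $|w|$ are therefore bounded from below for \emph{all} small radii. Because of
this, a single ball average can be used as a test function for the capacity, with
no need for maximal functions, and Theorem~\ref{thm-kellogg} follows from the
definition of $\W_0(\Om)$.

Passing from boundary values in the mean to pointwise ones through a supremum
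estimate is a classical strategy for constant $p$, cf.\ Gariepy--Ziemer~\cite{GZ}.
The differential inequality which ends the proof of our estimate is a well-known
device for global bounds, where one truncates by constants, see
Ladyzhenskaya--Ural'tseva~\cite[Chapter~2]{LU} and also Talenti~\cite{Tal}.
An iteration-free approach to interior regularity was given by Tilli~\cite{Til}.
What we add is the truncation by cones and the resulting direct capacity estimate.

Regularity of $x_0$ is the conjunction of two properties:
\begin{enumerate}
\item[(a)] $\lim_{\Om\ni y\to x_0}Hf(y)$ exists for every $f\in C(\bdy\Om)$;
\item[(b)] for every $f\in C(\bdy\Om)$, one has $Hf(y_j)\to f(x_0)$ along some
sequence $\Om\ni y_j\to x_0$.
\end{enumerate}
A point satisfying only (a) is \emph{semiregular}, and one satisfying only (b) is
\emph{strongly irregular}. We also prove the following classification from
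\cite[Theorem~1.2 and Section~8]{ABB}.

\begin{thm}\label{thm-trich}
\textup{(Trichotomy)}
Every $x_0\in\bdy\Om$ is regular, semiregular or strongly irregular.
It is semiregular if and only if $\Cp(B(x_0,r)\cap\bdy\Om)=0$ for some $r>0$.
\end{thm}

Earlier versions are due to Luke\v{s}--Mal\'y~\cite{LM} in linear potential theory
and to A.~Bj\"orn~\cite{AB} for constant $p$. Besides the Kellogg property, the proof
in \cite{ABB} needs a removability theorem for bounded $\px$-harmonic functions,
which is derived there from the theory of superharmonic functions. We instead
observe that it suffices to treat Lipschitz data, for which one can simply solve
the Dirichlet problem in a larger set. Finite energy is exploited in a related way
by Bj\"orn--Bj\"orn--Kim~\cite{BBK} for nonlocal equations.

Section~\ref{sect-prelim} contains the definitions and the basic facts that we use.
The mean value inequality is obtained in Section~\ref{sect-mean}, and
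Theorems~\ref{thm-kellogg} and~\ref{thm-trich} are proved in
Sections~\ref{sect-kellogg} and~\ref{sect-trich}, respectively.

\section{Preliminaries}\label{sect-prelim}

Everything in this section is standard. We write $B(x,r)$ for open balls, $|E|$ for
Lebesgue measure and $v_+=\max\{v,0\}$. The positive constants $C$ and $c$ may change
from line to line. We use \eqref{eq-p} in the form
\begin{equation}\label{eq-log}
   r^{-|p(x)-p(y)|}\le e^L \quad\text{if } y\in B(x,r) \text{ and } 0<r\le1.
\end{equation}

The space $\W(\R^n)$ consists of the weakly differentiable functions $v$ with
\[
   \varrho(v):=\int_{\R^n}(|v|^{p(x)}+|\nabla v|^{p(x)})\,dx<\infty,
\]
and $v_j\to v$ in this space if and only if $\varrho(v_j-v)\to0$. The space $\W(\Om)$
is defined similarly, and the map $v\mapsto v_+$ is continuous on it. The closure of
$C_0^\infty(\Om)$ in $\W(\Om)$ is denoted by $\W_0(\Om)$. It contains all functions in
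$\W(\Om)$ with compact support in $\Om$. Its elements are always extended by zero,
and then belong to $\W(\R^n)\cap W^{1,1}(\R^n)$. For these facts, see
Diening--Harjulehto--H\"ast\"o--R\r{u}\v{z}i\v{c}ka~\cite[Chapters~8, 9 and~11]{DHHR}.

\begin{deff}
The \emph{$\px$-capacity} $\Cp(E)$ of $E\subset\R^n$ is the infimum of $\varrho(v)$
over all $v\in\W(\R^n)$ which are at least $1$ in some open set containing $E$.
\end{deff}

The capacity is countably subadditive, see \cite[Theorem~10.1.2]{DHHR}.

For a scalar or vector-valued $g\in L^1(\R^n)$, let
\[
   S_rg(x)=\frac1{|B(x,r)|}\int_{B(x,r)}g\,dy.
\]
This is a continuous function of $x\in\R^n$. The next lemma is the usual convergence
of mollifications under the log-H\"older condition, known from work of Zhikov, Samko
and Diening, cf.\ \cite[Section~4.6]{DHHR}. We recall its proof.

\begin{lem}\label{lem-average}
If $h\in\W(\R^n)$ has compact support, then $\varrho(S_rh)\to\varrho(h)$ as $r\to0$.
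\end{lem}

\begin{proof}
Let $g$ be either $h$ or $\nabla h$, and put
$G=\chi_{\supp h}+|g|^{\px}\in L^1(\R^n)$. Given $x\in\R^n$ and $0<r\le1$, let
$q=\inf_{B(x,r)}p$. Since $|S_rg|\le Cr^{-n}$, it follows from \eqref{eq-log} and
Jensen's inequality that
\[
   |S_rg(x)|^{p(x)}\le C|S_rg(x)|^q\le CS_r(|g|^q)(x)\le CS_rG(x),
\]
with $C$ independent of $x$ and $r$. As $r\to0$, we have $S_rg\to g$ a.e.\ and
$S_rG\to G$ in $L^1(\R^n)$. Hence $\int|S_rg|^{p(x)}\,dx\to\int|g|^{p(x)}\,dx$, by
generalized dominated convergence. Finally, $\nabla S_rh=S_r\nabla h$.
\end{proof}

We turn to the definition of $Hf$. For $f\in\Lip(\R^n)$, the direct method and strict
convexity provide a unique minimizer of $I$ in $f+\W_0(\Om)$. It has a representative
which is continuous in $\Om$, see Fan--Zhao~\cite{FZ} or \cite{HHKLM}.

\begin{deff}
For $f\in\Lip(\R^n)$, this continuous minimizer is denoted by $Hf=H_\Om f$.
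\end{deff}

Our competitors for $Hf$ come from the following observation: if $w\in\W_0(\Om)$ and
$\psi\in\Lip(\R^n)$ is positive on $\bdy\Om$, then
\begin{equation}\label{eq-trunc}
   (w-\psi)_+\in\W_0(\Om).
\end{equation}
Indeed, if $C_0^\infty(\Om)\ni\phi_j\to w$, then the functions $(\phi_j-\psi)_+$ vanish
near $\bdy\Om$ and tend to $(w-\psi)_+$ in $\W(\Om)$.

\begin{lem}\label{lem-comp}
\textup{(Comparison principle)}
If $f_1,f_2\in\Lip(\R^n)$, then $Hf_1-Hf_2\le\max_{\bdy\Om}(f_1-f_2)$ in $\Om$.
\end{lem}

\begin{proof}
Let $u_i=Hf_i$, $t>\max_{\bdy\Om}(f_1-f_2)$ and $v=(u_1-u_2-t)_+$. By \eqref{eq-trunc},
with $\psi=t-f_1+f_2$, we have $v\in\W_0(\Om)$. Passing from $(u_1,u_2)$ to
$(u_1-v,u_2+v)$ just interchanges the two gradients on $\{v>0\}$, so
$I(u_1-v)+I(u_2+v)=I(u_1)+I(u_2)$. As $I(u_2+v)\ge I(u_2)$, also $u_1-v$ is a
minimizer. By uniqueness, $v=0$.
\end{proof}

Since Lipschitz functions are dense in $C(\bdy\Om)$, the operator $H$ thus has a unique
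extension to $C(\bdy\Om)$ satisfying
\begin{equation}\label{eq-contr}
   \sup_\Om|Hf_1-Hf_2|\le\max_{\bdy\Om}|f_1-f_2|.
\end{equation}
The extension preserves order, so $Hf$ is the supremum of $H\phi$ over all Lipschitz
$\phi$ with $\phi\le f$ on $\bdy\Om$. This is the definition used in \cite{ABB}.
Note also that $Hf$ is bounded and that $H(-f)=-Hf$.

\section{A mean value inequality}\label{sect-mean}

The ball in the following estimate is not required to lie in $\Om$.

\begin{prop}\label{prop-mean}
Let $f\in\Lip(\R^n)$, and let $w=Hf-f$ in $\Om$ and $w=0$ elsewhere. Then there is a
constant $C$ such that
\begin{equation}\label{eq-mean}
   |w(x)|^{n+1}\le CS_r|w|(x)\quad\text{for all } x\in\Om \text{ and } 0<r\le1.
\end{equation}
\end{prop}

\begin{proof}
Write $u=Hf$ and choose $M\ge1$ so that $|w|\le M$ and $f$ is $M$-Lipschitz. The
constants below depend only on $n$, $p^+$, $L$ and $M$. Fix $x$ and $r$. Replacing $f$
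by $-f$ if necessary, we may assume that $w(x)>0$. For $t\ge0$, let
\[
   v_t(y)=\Bigl(w(y)-\frac Mr|y-x|-t\Bigr)_+
   \quad\text{and}\quad A_t=\{y: v_t(y)>0\}.
\]
Then $A_t\subset\Om\cap B(x,r)$.

Let $t>0$. By \eqref{eq-trunc}, $v_t\in\W_0(\Om)$ and hence $I(u)\le I(u-v_t)$.
Outside $A_t$ we have $\nabla v_t=0$ a.e. In $A_t$, the function $u-v_t$ equals
$f+(M/r)|\cdot-x|+t$, whose gradient has length at most $\lambda:=2M/r$. Therefore
\begin{equation}\label{eq-energy}
   \int_{A_t}|\nabla u|^{p(y)}\,dy\le\int_{A_t}\lambda^{p(y)}\,dy.
\end{equation}
By \eqref{eq-log}, $C^{-1}\le\lambda^{p(y)}/\lambda^{p(x)}\le C$ for $y\in B(x,r)$.
Dividing \eqref{eq-energy} by $\lambda^{p(x)}$ thus gives
\[
   \int_{A_t}\Bigl(\frac{|\nabla u|}{\lambda}\Bigr)^{p(y)}\,dy\le C|A_t|.
\]
Since $|\nabla v_t|\le|\nabla u|+\lambda$ a.e.\ in $A_t$, and $s\le1+s^{p(y)}$ for
$s\ge0$, it follows that
\[
   \int_{\R^n}|\nabla v_t|\,dy\le C\lambda|A_t|.
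\]
H\"older's inequality and the Sobolev inequality
$\|v\|_{L^{n/(n-1)}}\le C\|\nabla v\|_{L^1}$ for $v\in W^{1,1}(\R^n)$ (with $L^\infty$
on the left if $n=1$) now show that
\begin{equation}\label{eq-ode}
   g(t):=\int_{\R^n}v_t\,dy\le C|A_t|^{1/n}\int_{\R^n}|\nabla v_t|\,dy
   \le\frac Cr|A_t|^{(n+1)/n}.
\end{equation}

On the other hand, $g(t)=\int_t^\infty|A_s|\,ds$ for $t\ge0$, so $g$ is Lipschitz and
$g'(t)=-|A_t|$ for a.e.\ $t$. Moreover, $g(t)>0$ for $0\le t<w(x)$, because $w$ is
continuous at $x$. Thus \eqref{eq-ode} says that
\[
   -\frac{d}{dt}\,g(t)^{1/(n+1)}=\frac{|A_t|}{(n+1)g(t)^{n/(n+1)}}\ge cr^{n/(n+1)}
   \quad\text{for a.e. } t\in(0,w(x)).
\]
Integrating over this interval and raising to the power $n+1$, we arrive at
\[
   cr^nw(x)^{n+1}\le g(0)\le\int_{B(x,r)}|w|\,dy. \qedhere
\]
\end{proof}

\begin{remark}
The interior continuity of $Hf$ is only a convenience here. The positivity of $g$ on
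$[0,w(x))$, and hence \eqref{eq-mean}, holds at every Lebesgue point $x$ of $w$ without
any appeal to regularity theory.
\end{remark}

\section{The Kellogg property}\label{sect-kellogg}

\begin{proof}[Proof of Theorem~\ref{thm-kellogg}]
Let $f$, $w$ and $C$ be as in Proposition~\ref{prop-mean}. For $k=1,2,\ldots$, let
\[
   E_k=\Bigl\{z\in\bdy\Om:\limsup_{\Om\ni x\to z}|w(x)|^{n+1}>\frac Ck\Bigr\}.
\]
As $S_r|w|$ is continuous, letting $x\to z$ in \eqref{eq-mean} shows that
\[
   kS_r|w|>1 \quad\text{on } E_k \text{ for every } 0<r\le1.
\]
Take $\phi\in C_0^\infty(\Om)$ and put $h=k|w-\phi|$. If
$r<\min\{1,\dist(\supp\phi,\bdy\Om)\}$, then $S_rh=kS_r|w|$ on $\bdy\Om$, and so the open
set $\{S_rh>1\}$ contains $E_k$. By the definition of the capacity and
Lemma~\ref{lem-average},
\[
   \Cp(E_k)\le\lim_{r\to0}\varrho(S_rh)=\varrho(h)=\varrho(k(w-\phi)).
\]
Since $w\in\W_0(\Om)$, the right-hand side can be made arbitrarily small by the choice
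of $\phi$. Hence $\Cp(E_k)=0$. Consequently, $Hf(x)\to f(z)$, as $\Om\ni x\to z$, for all
$z\in\bdy\Om$ outside the set $N_f:=\bigcup_{k=1}^\infty E_k$, which has capacity zero.

Now choose $f_j\in\Lip(\R^n)$, $j=1,2,\ldots$, whose restrictions are dense in
$C(\bdy\Om)$. Then $N:=\bigcup_{j=1}^\infty N_{f_j}$ has capacity zero. If
$z\in\bdy\Om\setminus N$ and $f\in C(\bdy\Om)$, then \eqref{eq-contr} yields
\[
   \limsup_{\Om\ni x\to z}|Hf(x)-f(z)|\le2\inf_j\max_{\bdy\Om}|f-f_j|=0.
\]
Thus all irregular points belong to $N$.
\end{proof}

\section{Semiregular points and trichotomy}\label{sect-trich}

The following lemma is a form of the familiar fact that Sobolev spaces with zero
boundary values do not see sets of capacity zero, cf.\
Heinonen--Kilpel\"ainen--Martio~\cite[Chapter~2]{HKM}.

\begin{lem}\label{lem-enlarge}
Let $B$ be a ball with $\Cp(B\cap\bdy\Om)=0$, and let $G=\Om\cup B$. Then
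$H_\Om f=(H_Gf)|_\Om$ for every $f\in\Lip(\R^n)$.
\end{lem}

\begin{proof}
Truncating test functions for the capacity, we find $\eta_j\in\W(\R^n)$ such that
$\varrho(\eta_j)\to0$ and $\eta_j=1$ near $B\cap\bdy\Om$. Let $\phi\in C_0^\infty(G)$.
As $G\cap\bdy\Om=B\cap\bdy\Om$, the functions $(1-\eta_j)\phi$ vanish near all of
$\bdy\Om$. They tend to $\phi$ in $\W(\Om)$, and so $\phi|_\Om\in\W_0(\Om)$. By density,
every function in $\W_0(G)$ restricts to a function in $\W_0(\Om)$.

In particular, $U:=H_Gf$ satisfies $U|_\Om\in f+\W_0(\Om)$. If $v\in\W_0(\Om)$, then
$v\in\W_0(G)$ and $\nabla v=0$ a.e.\ outside $\Om$. The minimality of $U$ in $G$
therefore gives $I(U)\le I(U+v)$. By uniqueness, $U|_\Om=H_\Om f$.
\end{proof}

The division into two cases below, and the argument in the second one, are taken from
\cite{AB} and \cite{ABB}.

\begin{proof}[Proof of Theorem~\ref{thm-trich}]
\emph{Case} 1. \emph{Some ball $B=B(x_0,r)$ satisfies $\Cp(B\cap\bdy\Om)=0$.}
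Let $G=\Om\cup B$. If $f\in\Lip(\R^n)$, then $H_Gf$ is continuous at $x_0\in G$, so
$H_\Om f$ has a limit at $x_0$ by Lemma~\ref{lem-enlarge}. By \eqref{eq-contr} and
uniform approximation, the limit exists for every $f\in C(\bdy\Om)$, which is (a).
Next, take $f\in C_0^\infty(B)$ with $f(x_0)=1$. Then $H_Gf\equiv0$, and hence
$H_\Om f\equiv0$. Thus (b) fails, and $x_0$ is semiregular.

\emph{Case} 2. \emph{There is no such ball.}
By Theorem~\ref{thm-kellogg}, each ball $B(x_0,1/j)$ then contains a regular point
$x_j\in\bdy\Om$. Given $f\in C(\bdy\Om)$, pick $y_j\in\Om$ with $|y_j-x_j|<1/j$ and
$|Hf(y_j)-f(x_j)|<1/j$. Then $y_j\to x_0$ and $Hf(y_j)\to f(x_0)$, so (b) holds.
The point $x_0$ is therefore regular if (a) holds, and strongly irregular if it does not.
\end{proof}

\end{document}
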